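\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Calder\'on commutator]{Sharp $L^p(\R^d)$ bounds for the Calder\'on commutator with Grafakos--Stefanov kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{\Omega,a;k}$ be the Calder\'on commutator of order $k$ on $\R^d$, $d\ge2$, with Lipschitz symbol $a$ and a kernel $\Omega$ satisfying the Grafakos--Stefanov condition of order $\beta$. It was known to be bounded on $L^p(\R^d)$ for $\max\{p,p'\}<2\beta$. We prove that for $\beta>\beta_d$, where $\beta_2=4/3$ and $\beta_d=d(d-1)/(2d-1)$ if $d\ge3$, the exact range is
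$$\max\{p,p'\}\le\frac{2d-1}{d-1}\,\beta,$$
endpoints included. For $\beta=1$ the exact range is $p=2$. For $1<\beta\le\beta_d$ we enlarge the known range to one that is optimal up to its endpoints when $d=2,3$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $d\ge2$. Fix $k\in\mathbb N$ and a function $\Omega$, homogeneous of degree zero and integrable on $S^{d-1}$, such that
\begin{equation}\label{mom}
\int_{S^{d-1}}\Omega(\theta)\theta^\gamma d\theta=0,\qquad|\gamma|=k.
\end{equation}
The Calder\'on commutator associated with a Lipschitz function $a$ is
$$T_{\Omega,a;k}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+k}}\big(a(x)-a(y)\big)^kf(y)dy.$$
Its boundedness on $L^p(\R^d)$, $1<p<\infty$, goes back to Calder\'on \cite{cal} for $\Omega\in L\log L(S^{d-1})$. Pan, Wu and Yang \cite{pwy} treated $\Omega\in H^1(S^{d-1})$ when $k=1$, and Hofmann \cite{hof} obtained weighted estimates for bounded $\Omega$.

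For $\beta\ge1$, the class $GS_\beta(S^{d-1})$ is defined by
$$\|\Omega\|_{GS_\beta}=\sup_{\zeta\in S^{d-1}}\int_{S^{d-1}}|\Omega(\theta)|\log^\beta\Big(\frac2{|\theta\cdot\zeta|}\Big)d\theta<\infty.$$
Grafakos and Stefanov \cite{gs} introduced it for the convolution operator $T_\Omega$, which is the case $k=0$ above. Write $p^*=\max\{p,p'\}$. Fan, Guo and Pan \cite{fgp} showed that $T_\Omega$ is bounded on $L^p(\R^d)$ for $p^*<2\beta$. Chen, Hu and Tao \cite{cht} reached the same range for the commutator, and we know of no later improvement of their result.

\begin{theorem}[\cite{cht}]\label{old}
Let $k\in\mathbb N$, $\beta>1$, $\nabla a\in L^\infty(\R^d)$, and let $\Omega\in GS_\beta(S^{d-1})$ satisfy \eqref{mom}. Then $T_{\Omega,a;k}$ is bounded on $L^p(\R^d)$ for $p^*<2\beta$.
\end{theorem}

More is known about $T_\Omega$ in low dimensions. Set
$$\kappa=1+d'=\frac{2d-1}{d-1},\qquad p_d=d'\max\{2,d-1\},\qquad\beta_d=\frac{p_d}\kappa.$$
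Thus $p_2=4$, $p_d=d$ for $d\ge3$, $\beta_2=4/3$ and $\beta_3=6/5$. Planar counterexamples were found by Grafakos, Honz\'ik and Ryabogin \cite{ghr} and by Honz\'ik \cite{hon}. Very recently, Chen, Fan, Hu and Ru proved the following.

\begin{theorem}[\cite{cfhr2,cfhr3}]\label{conv}
Let $d\in\{2,3\}$ and $\beta>1$. The exponents $p$ for which $T_\Omega$ is bounded on $L^p(\R^d)$ for every $\Omega\in GS_\beta(S^{d-1})$ of mean zero are given by $p^*\le2\beta/(2-\beta)$ if $\beta<\beta_d$, by $p^*<p_d$ if $\beta=\beta_d$, and by $p^*\le\kappa\beta$ if $\beta>\beta_d$.
\end{theorem}

We improve Theorem \ref{old} for every $d$, $k$ and $\beta$.

\begin{theorem}\label{main}
Let $k\in\mathbb N$, $\beta\ge1$, $\nabla a\in L^\infty(\R^d)$, and let $\Omega\in GS_\beta(S^{d-1})$ satisfy \eqref{mom}. Then
$$\|T_{\Omega,a;k}f\|_{L^p(\R^d)}\lesssim\|\Omega\|_{GS_\beta}\|\nabla a\|_{L^\infty(\R^d)}^k\|f\|_{L^p(\R^d)}$$
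in each of the following cases:
\begin{itemize}
\item[\rm(i)] $p=2$;
\item[\rm(ii)] $\beta>\beta_d$ and $p^*\le\kappa\beta$;
\item[\rm(iii)] $1<\beta\le\beta_d$ and $p^*<2\beta\frac{\nu-1}{\nu-\beta}$, where $\nu=\max\{2,(d-1)(d-2)\}$.
\end{itemize}
\end{theorem}

The estimate is proved uniformly for the truncated integrals.

\begin{theorem}\label{sharp}
Let $k\in\mathbb N$, $\beta\ge1$ and $1<p<\infty$. Suppose that $p^*>\kappa\beta$ or $\frac1{p^*}<\frac1\beta-\frac12$. Then there are $\Omega\in GS_\beta(S^{d-1})$ satisfying \eqref{mom} and a linear function $a$ such that $T_{\Omega,a;k}$ is not bounded on $L^p(\R^d)$.
\end{theorem}

The range of $p$ is therefore determined exactly, in all dimensions, when $\beta=1$ or $\beta>\beta_d$. It is determined up to its endpoints for all $\beta$ when $d=2,3$. We do not decide the endpoints for $1<\beta\le\beta_d$, and a gap remains between the two theorems when $d\ge4$ and $1<\beta<\beta_d$. The proofs also apply to $k=0$, so the last case of Theorem \ref{conv} holds in every dimension.

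The main tool is a lower bound for the projections of a sparse set, Theorem \ref{proj}. Its proof combines a broad--narrow induction in the manner of Bourgain and Guth \cite{bg}, Guth's multilinear Kakeya inequality \cite{guth}, and a high--low argument in the spirit of \cite{gsw}. Multilinear Kakeya was brought to this problem, for $d=3$, in \cite{cfhr3}. The plan of reaching the endpoint by counting the scales that are large at one point, and the final summation over heights, appear in \cite{cfhr2,cfhr3}. The Leibniz expansion of the commutator is used as in \cite{cht}, and the sharp function argument follows Seeger \cite{see}.

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $d,k,\beta$, the exponents and fixed auxiliary functions. The symbol $\log$ is the logarithm to base $2$, $\|\cdot\|_p$ is the $L^p$ norm, $p'=p/(p-1)$, and $\ell(Q)$ is the side length of a cube $Q$. The density of $E$ in $Q$ is $|E\cap Q|/|Q|$. We denote by $M$ the Hardy--Littlewood maximal operator and put $M_\Omega f(x)=\sup_{r>0}r^{-d}\int_{|y|<r}|\Omega(y)f(x-y)|dy$. By the method of rotations, $M_\Omega$ is bounded on $L^p$ and on $L^p(\ell^2)$ for $1<p<\infty$.

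\section{Proof of Theorem \ref{main}: $L^2(\R^d)$ boundedness}

In Sections 2--4 we assume $\|\nabla a\|_\infty\le1$ and $\|\Omega\|_{GS_\beta}\le1$, and put $d\mu=|\Omega|d\theta$. Then
\begin{equation}\label{slab}
\mu(S^{d-1})\le1,\qquad\mu\{\theta:|\theta\cdot\zeta|\le2^{-n}\}\le n^{-\beta}\quad(|\zeta|=1,\ n>0).
\end{equation}
Choose a smooth $\varphi\ge0$ supported in $[1/2,2]$ with $\sum_j\varphi(2^{-j}r)=1$ for $r>0$. Let $W_j$ be convolution with $\Omega(x)|x|^{-d-k}\varphi(2^{-j}|x|)$. Write $[a,U]^0=U$ and $[a,U]^{l}=a[a,U]^{l-1}-[a,U]^{l-1}a$. A truncation of $T_{\Omega,a;k}f$ differs by $O(M_\Omega f)$ from a finite sum
$$Tf=\sum_{j_0\le j\le j_1}[a,W_j]^kf,$$
so it is enough to bound $T$ uniformly in $j_0,j_1$. We shall use the Leibniz rule
\begin{equation}\label{leib}
[a,U_1U_2U_3]^k=\sum_{l_1+l_2+l_3=k}\frac{k!}{l_1!\,l_2!\,l_3!}[a,U_1]^{l_1}[a,U_2]^{l_2}[a,U_3]^{l_3}.
\end{equation}

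\begin{lemma}\label{smooth}
Let $l\ge0$, let $\psi$ be a Schwartz function with $\int x^\gamma\psi(x)dx=0$ for $|\gamma|=l$, and let $\Psi_j$ be convolution with $2^{-jd}\psi(2^{-j}\cdot)$. For $1<p<\infty$ and finite sequences $|\epsilon_j|\le1$,
$$\Big\|\sum_j\epsilon_j2^{-jl}[a,\Psi_j]^lf\Big\|_p+\Big\|\Big(\sum_j\big|2^{-jl}[a,\Psi_j]^lf\big|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.$$
\end{lemma}

\begin{proof}
Christ and Journ\'e \cite{cj} proved that if $|x|^d|K|+|x|^{d+1}|\nabla K|\lesssim1$ and $|\widehat K|\lesssim1$, then the operator with kernel $K(x-y)\prod_{i=1}^l\int_0^1b_i(tx+(1-t)y)dt$ has $L^p$ norm $\lesssim\prod_i\|b_i\|_\infty$. Our first sum is a linear combination of such operators, in which the $b_i$ are partial derivatives of $a$ and $K(x)=\sum_j\epsilon_j2^{-jd}(2^{-j}x)^\gamma\psi(2^{-j}x)$, $|\gamma|=l$. Khintchine's inequality gives the square function estimate.
\end{proof}

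For $0\le l\le k$ we have $[a,W_j]^l=2^{j(l-k)}\int T^l_{j,\theta}\,d\mu(\theta)$, where
$$T^l_{j,\theta}f(x)=\frac{\Omega(\theta)}{|\Omega(\theta)|}\int\frac{\varphi(r)}{r^{k+1}}\Big(\frac{a(x)-a(x-2^jr\theta)}{2^j}\Big)^lf(x-2^jr\theta)dr.$$
Let $\partial_\theta=\theta\cdot\nabla$ and $D_{j,\theta}=I+2^j\partial_\theta$.

\begin{lemma}\label{line}
We have $\|D_{j,\theta}T^l_{j,\theta}f\|_2\lesssim\|D_{j,\theta}^{-1}f\|_2$ and
$$|T^l_{j,\theta}f(x)|+|2^j\partial_\theta T^l_{j,\theta}f(x)|\lesssim\int_0^2|f(x-2^jr\theta)|dr.$$
\end{lemma}

\begin{proof}
Rescale to $j=0$. On a line parallel to $\theta$, the operator has kernel $K(s,t)=\chi(s-t)(A(s)-A(t))^l$, with $\chi$ smooth and supported in $[1/2,2]$ and $|A'|\le1$. The functions $K,\partial_sK,\partial_tK,\partial_s\partial_tK$ are bounded. This gives the pointwise bound and, after an integration by parts, the $L^2$ boundedness of $D_{0,\theta}T^l_{0,\theta}D_{0,\theta}$.
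\end{proof}

Let $P_j$ have symbol $\phi(2^j\xi)$, where $\phi$ is smooth, real and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Lemma \ref{smooth} applies to $\Psi_j=P_j$ for every $l\ge1$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $R_j=I-P_j$. By \eqref{mom}, Lemma \ref{smooth} applies with $l=k$ to $\Psi_j=2^{jk}(W_j-R_jW_jR_j)$. It remains to treat $\sum_j[a,R_jW_jR_j]^k$. Lemma \ref{line} gives $|\langle T^l_{j,\theta}f,g\rangle|\lesssim\|D_{j,\theta}^{-1}f\|_2\|D_{j,\theta}^{-1}g\|_2$, and the transpose of $[a,R_j]^l$ is $(-1)^l[a,R_j]^l$. By \eqref{leib} and the Cauchy--Schwarz inequality, we only need
$$\sum_j\int\big\|D_{j,\theta}^{-1}2^{-jl}[a,R_j]^lf\big\|_2^2\,d\mu(\theta)\lesssim\|f\|_2^2,\qquad0\le l\le k.$$
For $l\ge1$ this follows from Lemma \ref{smooth}, since $[a,R_j]^l=-[a,P_j]^l$ and $D_{j,\theta}^{-1}$ is a contraction. For $l=0$ it follows from Plancherel's theorem and
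\[\int\sum_{j:\,2^j|\xi|\ge1}\frac{d\mu(\theta)}{1+|2^j\theta\cdot\xi|^2}\lesssim\int\log\frac{2|\xi|}{|\theta\cdot\xi|}\,d\mu(\theta)\le1.\qedhere\]
\end{proof}

\section{An estimate for projections}

In the first two lemmas, $0<\rho\le1/2$ and $\delta=\log^{-\beta}(1/\rho)$. Thus $\rho\lesssim\delta$, and $\mu\{|\theta\cdot\zeta|\le\rho\}\le\delta$ whenever $|\zeta|\ge1$.

Fix a small $c_0=c_0(d)>0$. For $1\le s\le d$, an \emph{$s$-frame} is an invertible linear map $\Phi=(\Phi_1,\dots,\Phi_s)$ of $\R^s$ with $\|\Phi^{\pm1}\|\le\rho^{-A_s}$. The constants $A_s$ depend only on $d$ and are determined in the next proof. We let $\Phi$ act on the first $s$ coordinates of $\theta$ and define disjoint sets
$$\Gamma_i(\Phi)=\{\theta:\Phi_i\theta\ne0,\ |\Phi_h\theta|\le c_0|\Phi_i\theta|\text{ for }h\ne i\},\qquad1\le i\le s.$$
A set $S\subset S^{d-1}$ is \emph{$\alpha$-broad for $\Phi$} if $\mu(S\cap\Gamma_i(\Phi))\ge\alpha\mu(S)$ for all $i$.

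\begin{lemma}\label{frames}
Let $p>d$, $\Theta\subset S^{d-1}$ and $m=\mu(\Theta)>0$. There are at most $C$ $d$-frames, and countably many sets $\Theta_c\subset\Theta$ with numbers $\alpha_c\in(0,1]$, having the following properties. The ratios $w_c=\mu(\Theta_c)/m$ satisfy
\begin{equation}\label{light}
w_c\le\min\{1/2,\alpha_c^4\},\qquad\sum_c\alpha_c^{-p}w_c^{p-2}\chi_{\Theta_c}\le1/2.
\end{equation}
Every $S\subset\Theta$ with $\mu(S)\ge C\delta$ is either $C^{-1}$-broad for one of the frames, or satisfies $\mu(S\cap\Theta_c)\ge\alpha_c\mu(S)$ for some $c$.
\end{lemma}

\begin{proof}
We may assume $m\ge C\delta$. Discard the directions with $|\theta_1|\le\rho$. At least half of $S$ remains, and it lies in $\Gamma_1$ of the $1$-frame $\Phi\theta=\theta_1$. We show how to pass from $s$ to $s+1$. Fix an $s$-frame $\Phi$ with $s<d$. To $\theta\in\Theta\cap\Gamma_i(\Phi)$ associate the hyperplane
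$$H_\theta=\{z\in\R^s:z\cdot\Phi\theta=\theta_{s+1}\}.$$
It is nearly orthogonal to the $i$-th axis, and $\dist(0,H_\theta)\le\|\Phi^{-1}\|/\rho$. For a ball $B$, let $\Theta^i(B)$ be the set of $\theta\in\Theta\cap\Gamma_i(\Phi)$ for which $H_\theta$ meets $B$. Any $s$ hyperplanes, one from each family, meet in one point, and this point lies in $2dB$ if they all meet $B$. Also, $\mu(\Theta^i(B))\le\delta$ if $B$ has radius at most $\rho/\|\Phi\|$.

\emph{Construction.} Let $w,w'$ be small constants. Call $B$ heavy if $\mu(\Theta^i(B))>wm$ for all $i$. The radii of heavy balls are bounded below. Select heavy balls successively, each of radius at most twice the infimum still possible, so that their $2d$-fold dilates are disjoint. Each dilate contains the intersection points of a set of $s$-tuples of measure at least $(wm)^s$, so at most $w^{-s}$ balls are selected. Let $\mathcal Z$ consist of their centers and the origin. Then $6dB$ meets $\mathcal Z$ for every heavy $B$.

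Take a Whitney family of balls $B$, of radius $(10d)^{-1}$ times the distance from their center to $\mathcal Z$, such that the balls $\frac12B$ cover $\R^s\setminus\mathcal Z$ and the balls $2dB$ have bounded overlap. They are not heavy. Let $\Theta_B$ be a set of least measure among $\Theta^1(B),\dots,\Theta^s(B)$, so that $w_B=\mu(\Theta_B)/m\le w$. For $\theta\in\Gamma_i(\Phi)$,
\begin{equation}\label{whit}
\sum_{B:\,\theta\in\Theta_B}w_B^{s-1}\le\sum_{B:\,\theta\in\Theta^i(B)}\prod_{h\ne i}\frac{\mu(\Theta^h(B))}m\lesssim1,
\end{equation}
because the intersection point of a tuple lies in boundedly many balls $2dB$.

For each $z\in\mathcal Z$ choose $0=r_0<r_1<\dots<r_n=\infty$, with $n\le1+1/w'$, so that the disjoint sets
$$\Theta_{z,h}=\{\theta:r_{h-1}<\dist(z,H_\theta)<r_h\}$$
have measure at most $w'm$. Put $K=4/c_0$ and, for $0<h<n$,
$$\Phi^{z,h}\theta=\big(\Phi\theta,\ Kr_h^{-1}(\theta_{s+1}-z\cdot\Phi\theta)\big).$$
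The last coordinate has modulus $Kr_h^{-1}|\Phi\theta|\dist(z,H_\theta)$. We keep those $\Phi^{z,h}$ that are $(s+1)$-frames.

\emph{Claim.} There is $c_1=c_1(d)\in(0,1/4]$ such that if $S$ is $\alpha$-broad for $\Phi$ and $c_1\alpha\mu(S)>\delta$, then either $S$ is $c_1\alpha$-broad for one of the new frames, or some $\Theta_B$ or $\Theta_{z,h}$ contains a fraction $c_1\alpha$ of $S$.

Let $S_i=S\cap\Gamma_i(\Phi)$. Among the balls meeting $H_\theta$ for a fraction at least $c_1$ of each $S_i$, choose $B_0=B(z_0,r)$ with radius at most twice the infimum. Then $\rho/\|\Phi\|\le r$ and $r+|z_0|\lesssim\|\Phi^{-1}\|/\rho$.

For some $i_0$, half of the hyperplanes of $S_{i_0}$ miss $200dK^2B_0$. Indeed, otherwise a random tuple in $\prod_iS_i$ would have its intersection point in $400d^2K^2B_0$ with probability at least $2^{-s}$. If $c_1$ is small, some ball of radius $r/3$ would contain this point with probability at least $c_1$, contrary to the choice of $r$.

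If $\dist(z_0,\mathcal Z)\ge50dr$, then $B_0$ lies in a Whitney ball $B$, and $\Theta_B$ is as required. Otherwise take $z\in\mathcal Z$ with $|z-z_0|<50dr$. Then $\dist(z,H_\theta)\le60dr$ on a fraction $c_1$ of each $S_i$, and $\dist(z,H_\theta)>60dK^2r$ on half of $S_{i_0}$. Let $h$ be the least index with $r_h\ge60dK^2r$. Either $\Theta_{z,h}$ contains a quarter of $S_{i_0}$, or $\dist(z,H_\theta)\ge r_h$ on a quarter of $S_{i_0}$. In the second case this quarter lies in $\Gamma_{s+1}(\Phi^{z,h})$, and a fraction $c_1$ of each $S_i$ lies in $\Gamma_i(\Phi^{z,h})$. Moreover $r_h\ge\rho/\|\Phi\|$ and $r_h+|z|\lesssim\|\Phi^{-1}\|/\rho$, so $\Phi^{z,h}$ is a frame if $A_{s+1}$ is large. This proves the claim.

Now perform the construction for $s=1,\dots,d-1$ on all the $s$-frames obtained so far, say $n_s$ of them. To the sets produced at this stage assign $\alpha_c=c_1^s/2$. By \eqref{whit}, their contribution to the sum in \eqref{light} is
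$$\lesssim n_s\big(w^{p-1-s}+w^{-s}(w')^{p-2}\big).$$
Since $p>d\ge s+1$, we obtain \eqref{light} by choosing, at each stage, first $w$ and then $w'$ small.
\end{proof}

Let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp$. Given a measurable family of sets $U_\theta\subset\theta^\perp$, we call $E\subset\R^d$ \emph{$t$-rich} if $\mu\{\theta:\pi_\theta x\in U_\theta\}\ge t$ for every $x\in E$.

We use Guth's inequality \cite{guth}: if $\mathbb T_i$ is a finite family of cylinders of radius $\varepsilon$ with axes sufficiently close in direction to the $i$-th coordinate axis, then
$$\int\prod_{i=1}^d\Big(\sum_{T\in\mathbb T_i}\chi_T\Big)^{\frac1{d-1}}\lesssim\varepsilon^d\prod_{i=1}^d(\#\mathbb T_i)^{\frac1{d-1}}.$$
Repeating cylinders gives the version with weights. Letting $\varepsilon\to0$ and using Fatou's lemma, one gets for every cube $R$
\begin{equation}\label{kak}
\frac1{|R|}\int_R\prod_{i=1}^dG_i^{\frac1{d-1}}\lesssim\prod_{i=1}^d\Big(\frac1{|R|}\int_{5R}G_i\Big)^{\frac1{d-1}},
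\end{equation}
whenever $G_i$ is an integral of nonnegative functions, each constant along a direction close to the $i$-th axis.

\begin{lemma}\label{rich}
There is $C_*=C_*(d)$ such that the following holds for $p>p_d$. Suppose that $U_\theta=\emptyset$ for $\theta\notin\Theta$, that $\mu(\Theta)=m$, and that each $U_\theta$ has density at most $\eta$ in all balls of $\theta^\perp$ of radius $\rho^{C_*}$. If $E$ is a $t$-rich subset of a unit cube $Q$ and
\begin{equation}\label{larget}
t\ge C\big(m\eta^{1/2}+m^{1/4}\delta^{3/4}\big)
\end{equation}
with $C$ large, then
\begin{equation}\label{richest}
|E|\lesssim\delta\eta^{\frac1{d-1}}m^{p-2}t^{-p}u,\qquad u=\int|U_\theta|d\mu(\theta).
\end{equation}
\end{lemma}

\begin{proof}
The set $E$ is empty unless $m\ge t\ge C\delta$. We may therefore induct on the dyadic size of $m$. Apply Lemma \ref{frames} to $S_x=\{\theta:\pi_\theta x\in U_\theta\}$, $x\in E$. Condition \eqref{larget} is inherited by $(\Theta_c,\alpha_ct)$, since $w_c\le\alpha_c^4$. By \eqref{light} and the induction hypothesis, the points with $\mu(S_x\cap\Theta_c)\ge\alpha_ct$ for some $c$ account for at most half of the bound to be proved.

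It remains to prove \eqref{richest} directly when all $S_x$ are $\alpha$-broad for one $d$-frame $\Phi$, where $\alpha\gtrsim1$. Put $t'=\alpha t$. Call the preimage under $\Phi$ of an axis-parallel cube a box, and let $M_\Phi$ be the maximal operator over open boxes. Define
$$g_\theta=\chi_{U_\theta}\circ\pi_\theta,\qquad h_\theta=\min\{1,\sigma^{-1}M_\Phi g_\theta\},\qquad H=\int h_\theta\,d\mu(\theta),$$
where $\sigma=C'\eta(m/t')^2$ with $C'$ large. By \eqref{larget} we may assume $\eta\le\sigma\le1$.

The function $M_\Phi g_\theta$ is constant along $\theta$. On $\theta^\perp$ it is dominated by the maximal function of $\chi_{U_\theta}$ over the homothetic copies of one ellipsoid, of eccentricity at most $\rho^{-2A_d}$. That maximal operator has weak type $(1,1)$ with a dimensional constant. Hence
\begin{equation}\label{hl2}
\|h_\theta\|_{L^2(\theta^\perp)}^2\lesssim|U_\theta|/\sigma.
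\end{equation}
Let $r=\rho^{C_*/2}$. If $C_*$ is large, the ellipsoids of diameter at least $r$ contain balls of radius $\rho^{C_*}$, so $U_\theta$ has density $O(\eta)$ in them. For the smaller ellipsoids we use Kolmogorov's inequality locally. It follows that $h_\theta$ has mean $O((\eta/\sigma)^{1/2})$ on every ball of radius $r$. Thus $H*\psi_r\le t'/4$, where $\psi_r=\chi_{B(0,r)}/|B(0,r)|$.

Let $F_\theta$ be the product of $h_\theta$ with a fixed smooth cutoff equal to $1$ on $5Q$. Then $\|D_{0,\theta}F_\theta\|_2\lesssim\|h_\theta\|_{L^2(\theta^\perp)}$. Considering $|\xi|\le\rho^{-2}$ and $|\xi|>\rho^{-2}$ separately, we see that
$$|1-\widehat{\psi_r}(\xi)|^2\int\frac{d\mu(\theta)}{1+|\theta\cdot\xi|^2}\lesssim\delta.$$
The Cauchy--Schwarz inequality in $\theta$, Plancherel's theorem and \eqref{hl2} now give $\|H-H*\psi_r\|^2_{L^2(3Q)}\lesssim\delta u/\sigma$. So the open set $O=\{H>t'/2\}$ satisfies
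\begin{equation}\label{open}
|O\cap3Q|\lesssim\delta u/(\sigma t^2).
\end{equation}

The set $O$ contains almost all of $E$ and contains no ball of radius $r$. Therefore almost all of $E$ is covered by maximal dyadic boxes $R\subset O$, and these lie in $3Q$. The parent of $R$ contains a point $y$ with $H(y)\le t'/2$. Let $G_i$ be the integral of $g_\theta$ over those $\theta\in\Gamma_i(\Phi)$ for which $h_\theta(y)<1$. The omitted directions have measure at most $t'/2$, so $G_i\ge t'/2$ on $E$. On the other hand, the mean of $G_i$ on $5R$ is at most $\sigma H(y)\le\sigma t'$. Applying \eqref{kak} in the coordinates $\Phi x$, we get $|E\cap R|\lesssim\sigma^{d'}|R|$. By \eqref{open},
$$|E|\lesssim\delta\sigma^{\frac1{d-1}}t^{-2}u\lesssim\delta\eta^{\frac1{d-1}}(m/t)^{2d'-2}t^{-2}u.$$
This implies \eqref{richest}, as $p>2d'$ and $m\ge t$.
\end{proof}

For a dyadic cube $Q$ and $n\in\mathbb N$, we say that $E$ is \emph{$(\eta,n)$-sparse in $Q$} if it has density at most $\eta$ in each dyadic subcube of side $2^{-n}\ell(Q)$. Set
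$$\Lambda(\eta,n)=\eta^{1/d}(\eta+n^{-\beta})^{1/d'}.$$

\begin{theorem}\label{proj}
Let $b>\max\{2,d-1\}$. There is $C_0$ such that if $E\subset Q$ is $(\eta,n)$-sparse in $Q$ and $t$-rich, with $t\ge C_0n^{-\beta/2}$, then
$$|E|\lesssim t^{-b}\Lambda(\eta,n)\,\ell(Q)\int|U_\theta|d\mu(\theta).$$
\end{theorem}

\begin{proof}
We may assume $\ell(Q)=1$ and $t\le1$, so that $n$ is large. Fix a small $\varepsilon$ with $1/\varepsilon\in\mathbb N$, and put $n'=\lfloor\varepsilon n\rfloor$. The dyadic cubes of side $2^{-hn'}$ form generation $h$, $0\le h\le1/\varepsilon$. Since $\mu$ has no atoms, we can choose measurably $E_\theta\subset E\cap\pi_\theta^{-1}U_\theta$ with $\mu\{\theta:x\in E_\theta\}=t$ for all $x\in E$.

For $x\in E_\theta$, let $\eta_h(x,\theta)$ be the larger of $t\eta$ and the density of $E_\theta$ in the cube of generation $h$ containing $x$. These numbers lie in $[t\eta,\eta]$, so $\eta_{h+1}\le t^{-\varepsilon}\eta_h$ for some $h$. Classify the pairs $(x,\theta)$ by this $h$ and by the number $\eta'=2^it\eta$ with $\eta'\le\eta_h<2\eta'$. There are $O(\log(2/t))$ classes. Hence we can fix a class and a set $E'\subset E$, with $|E'|\gtrsim t^\varepsilon|E|$, such that for each $x\in E'$ the directions in that class have measure at least $t_1\approx t^{1+\varepsilon}$. Let $E'_\theta$ be the set of $x\in E'$ with $(x,\theta)$ in the class.

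Let $Z$ be a cube of generation $h$. Since $\sum_Z\ell(Z)|U_\theta\cap\pi_\theta Z|\lesssim|U_\theta|$, it suffices to estimate
$$y=|E'\cap Z|\Big/\Big(\ell(Z)\int|U_\theta\cap\pi_\theta Z|d\mu(\theta)\Big).$$
Rescale $Z$ to a unit cube. The directions with $E'_\theta\cap Z\ne\emptyset$ have measure $m\le t\eta/\eta'$. This is trivial if $\eta'=t\eta$, and otherwise follows from $\int|E_\theta\cap Z|d\mu\le t\eta$.

Let $U'_\theta$ correspond to the lines in direction $\theta$ that meet $E'_\theta\cap Z$ in length at least $t_1y/4$. The pairs $(x,\theta)$ on the other lines have total measure at most $t_1|E'\cap Z|/4$. So half of $E'\cap Z$ is $t_1/2$-rich for $\{U'_\theta\}$. The set $E'_\theta$ has density at most $2t^{-\varepsilon}\eta'$ in the cubes of generation $h+1$. Consequently $U'_\theta$ has density at most $\eta''=Ct^{-\varepsilon}\eta'/(t_1y)$ in balls of radius $2^{-n'}$, and
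$$m\eta''\lesssim t^{-2\varepsilon}\eta/y.$$

Apply Lemma \ref{rich} with $\rho^{C_*}=2^{-n'}$, so that $\delta\approx n^{-\beta}$. If $C_0$ is large, $t_1$ exceeds a large multiple of $\delta^{3/4}$. If \eqref{larget} fails, we therefore have $t_1^2\lesssim m\eta''$, which gives $y\lesssim t^{-2-4\varepsilon}\eta$. If it holds, then $y\lesssim\delta(m\eta'')^{1/(d-1)}t_1^{-p}$, which gives
$$y\lesssim t^{-p/d'-C\varepsilon}\delta^{1/d'}\eta^{1/d}.$$
As $p_d/d'=\max\{2,d-1\}$, we conclude by taking $p$ close to $p_d$ and $\varepsilon$ small.
\end{proof}

The estimate improves if $E$ is sparse at two separate scales.

\begin{lemma}\label{two}
Let $E\subset Q$ be covered by disjoint dyadic cubes $Z\subset Q$ of side at most $2^{-n_2}\ell(Q)$. Suppose that $E$ is $(\eta_1,n_1)$-sparse in each $Z$, and that $\bigcup Z$ is $(\eta_2,n_2)$-sparse in $Q$. For $0<\alpha<1$ put
$$\Lambda^*=\Lambda(\alpha\eta_1\eta_2,n_2)+\alpha^{-1}\Lambda(\eta_1,n_1)\Lambda(\eta_2,n_2).$$
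If $E$ is $t$-rich with $t\ge2C_0\min\{n_1,n_2\}^{-\beta/2}$, then $|E|\lesssim t^{-2b}\Lambda^*\ell(Q)\int|U_\theta|d\mu$.
\end{lemma}

\begin{proof}
The part of $E$ in the cubes with $|E\cap Z|\le\alpha\eta_1|Z|$ is $(\alpha\eta_1\eta_2,n_2)$-sparse in $Q$, and Theorem \ref{proj} applies to it. For any other $Z$, call $\theta$ good if $|U_\theta\cap\pi_\theta Z|\ge\sigma\ell(Z)^{d-1}$, where $\sigma=ct^b\alpha\eta_1/\Lambda(\eta_1,n_1)$ and $c$ is small. The good directions have measure at least $t/2$. Otherwise Theorem \ref{proj}, applied in $Z$ with the remaining directions, would give $|E\cap Z|\le\alpha\eta_1|Z|$.

Let $U^*_\theta$ be the union of $\pi_\theta Z$ over the cubes for which $\theta$ is good. The maximal theorem gives $|U_\theta^*|\lesssim|U_\theta|/\sigma$. The union of the cubes under consideration is $t/2$-rich for $\{U^*_\theta\}$, and $E$ has density at most $\eta_1$ in each of them. Applying Theorem \ref{proj} to this union finishes the proof.
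\end{proof}

\section{Proof of Theorem \ref{main}: $L^p(\R^d)$ boundedness}

In this section $\beta>1$, and $N$ runs over $1,2,4,\dots$. Set
$$S_{j,N}=P_{j-2N}-P_{j-N},\qquad\widetilde S_{j,N}=P_{j-2N-1}-P_{j-N+1}.$$
Both symbols are supported in $2^{N-1}\le2^j|\xi|\le2^{2N+2}$, and $S_{j,N}\widetilde S_{j,N}=S_{j,N}$. For $f\in L^2$ define
$$g_{j,N,\theta}=S_{j,N}T^k_{j,\theta}\widetilde S_{j,N}f,\qquad V_{j,N}f=\int g_{j,N,\theta}\,d\mu(\theta)=S_{j,N}[a,W_j]^k\widetilde S_{j,N}f,$$
$$e_{j,N}=N^\beta|V_{j,N}f|^2+\int\big(|g_{j,N,\theta}|^2+|2^j\partial_\theta g_{j,N,\theta}|^2\big)d\mu(\theta),$$
and $c_N(f)=N^{\beta-1}\sum_j\|e_{j,N}\|_1$.

\begin{lemma}\label{energy}
We have $\sum_Nc_N(f)\lesssim\|f\|_2^2$ and $\sum_{j,N}|\langle V_{j,N}f,g\rangle|\lesssim\|f\|_2\|g\|_2$. If $|f|\le1$, then $|g_{j,N,\theta}|\lesssim1$, and for every cube $Q$,
\begin{equation}\label{carl}
\sum_{2^j\le\ell(Q)}\int_{3Q}e_{j,N}\lesssim N^{1-\beta}|Q|.
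\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_N(\xi)=\int(1+4^N|\theta\cdot\xi|^2/|\xi|^2)^{-1}d\mu(\theta)$. Since $\sum_NN^\beta(1+4^Nu^2)^{-1}\lesssim\log^\beta(2/u)$ for $0<u\le1$, we have $\sum_NN^\beta\omega_N\lesssim1$. Plancherel's theorem gives
\begin{equation}\label{plan}
\sum_NN^{\beta-1}\sum_j\int\|D_{j,\theta}^{-1}\widetilde S_{j,N}f\|_2^2\,d\mu(\theta)\lesssim\sum_NN^\beta\int\omega_N|\widehat f|^2\lesssim\|f\|_2^2,
\end{equation}
and likewise for $S_{j,N}$. The Cauchy--Schwarz inequality in $\theta$, on the Fourier side, gives $N^\beta\|V_{j,N}f\|_2^2\lesssim\int\|D_{j,\theta}g_{j,N,\theta}\|_2^2d\mu$. The first two assertions now follow from Lemma \ref{line} and \eqref{plan}. The bound on $g_{j,N,\theta}$ also follows from Lemma \ref{line}.

For \eqref{carl}, the contribution of $f\chi_{20Q}$ is controlled by the first assertion. If $f$ vanishes on $20Q$, then on $3Q$ one of the kernels of $S_{j,N},\widetilde S_{j,N}$ is used only at distance at least $\ell(Q)$ from the origin. Hence $|g_{j,N,\theta}|+|2^j\partial_\theta g_{j,N,\theta}|\lesssim2^{j-N}/\ell(Q)$ there, which is enough.
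\end{proof}

For the next five lemmas, fix finitely many functions $f_N\in L^2$ with $|f_N|\le1$. We form $g_{j,N,\theta}$ and $e_{j,N}$ with $f=f_N$, and put
$$B_N=N^{-\kappa\beta}c_N(f_N).$$
Fix also $b>\max\{2,d-1\}$. Given $\lambda,\tau\in(0,1]$, call $j$ a \emph{hit} at $x$ if $|V_{j,N}f_N(x)|>\lambda$. Let $H_N=H_N(\lambda,\tau)$ be the open set of points with at least $\tau N$ hits.

\begin{lemma}\label{single}
Let $Y$ be a dyadic cube of side $2^j$, and suppose that $j$ is a hit at every point of $F\subset Y$. Then $|F|\lesssim\Xi\int_{3Y}e_{j,N}$, where one may take
\begin{itemize}
\item[\rm(a)] $\Xi=\lambda^{-2}N^{-\beta}$;
\item[\rm(b)] $\Xi=\lambda^{-b}\Lambda(\eta,n)$, if $F$ is $(\eta,n)$-sparse in $Y$ and $\lambda\ge Cn^{-\beta/2}$;
\item[\rm(c)] $\Xi=\lambda^{-2b}\Lambda^*$, if $F$ has a covering as in Lemma \ref{two}, with $Q=Y$, and $\lambda\ge C\min\{n_1,n_2\}^{-\beta/2}$.
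\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Chebyshev's inequality. For dyadic $s\lesssim1$, let $U_{\theta,s}=\pi_\theta(Y\cap\{|g_{j,N,\theta}|>s\})$. The Sobolev inequality on lines gives
$$\sum_ss^2\,2^j\int|U_{\theta,s}|d\mu(\theta)\lesssim\int_{3Y}e_{j,N}.$$
For $x\in F$ we have $\lambda\le\sum_ss\,\mu\{\theta:\pi_\theta x\in U_{\theta,s}\}$. Since $b>2$, the set $F$ is the union over $s$ of sets that are $c\lambda s^{-2/b}$-rich for $\{U_{\theta,s}\}$. Apply Theorem \ref{proj} or Lemma \ref{two} to each of them, and sum in $s$.
\end{proof}

Let $E$ be a finite union of dyadic cubes. For $i\ge1$, let $E^{[i]}$ be the union of the maximal dyadic cubes in which $E$ has density greater than $2^{-i}$. Then $|E^{[i]}|\le2^i|E|$. For $x\in E$, let $2^{s_i(x)}$ be the side of the one containing $x$, and put $s_i(x)=-\infty$ for $i\le0$. The sequence $s_i(x)$ is nondecreasing in $i$. In dyadic cubes containing $x$ of side at least $2^{s_i(x)}$, the density of $E$ is at most $2^{d-i}$. With a large constant $C_1$, define
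$$\eta_N=C_1(\tau N)^{-\beta}(\lambda^b\tau N^\beta)^{-d'},\qquad I_N=\lfloor\log(1/\eta_N)\rfloor.$$

\begin{lemma}\label{oneN}
We have $|H_N|\lesssim\lambda^{-bd'}\tau^{-\beta-d'}B_N$. Moreover, if $E\subset H_N$ is a finite union of dyadic cubes, there is $E^\circ\subset E$, with $|E^\circ|\ge0.9|E|$, such that each $x\in E^\circ$ has at least $\tau N/3$ hits $j\ge s_{I_N}(x)+\tau N/4$.
\end{lemma}

\begin{proof}
Write $I=I_N$. Give a hit $j$ at $x\in E$ the type $m$, the least $m\ge0$ with $s_{I-m}(x)<j$. Put
$$y_m=\frac{\tau N}{4(m+1)^2},\qquad\delta_m=y_m^{-\beta},\qquad\Lambda_m=\delta_m^{1/d'}(2^m\eta_N)^{1/d}.$$
Discard the hits of type $m$ with $j<s_{I-m}(x)+y_m$. This removes fewer than $\tau N/2$ hits at each point. Let $F_{j,m}$ be the set where $j$ is a remaining hit of type $m$. It is $(2^{d+m-I},\lceil y_m\rceil)$-sparse in each dyadic cube $Y$ of side $2^j$. We claim that
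\begin{equation}\label{Fjm}
|F_{j,m}\cap Y|\lesssim\lambda^{-b}\Lambda_m\int_{3Y}e_{j,N},
\end{equation}
with a constant independent of $C_1$. If $\Lambda_m\ge N^{-\beta}$, use Lemma \ref{single}(a). Otherwise $2^m\eta_N\le\delta_m$, because $\delta_m\ge N^{-\beta}$. Since $2^m\eta_N\gtrsim C_1\delta_m(\lambda^2N^\beta)^{-d'}$, we also have
$$N^{-\beta}>\Lambda_m\gtrsim C_1^{1/d}\delta_m(\lambda^2N^\beta)^{-\frac1{d-1}}.$$
This forces $\lambda^2\gtrsim C_1^{1/d'}\delta_m$, and Lemma \ref{single}(b) gives \eqref{Fjm}.

For $m\ge1$, the relevant cubes $Y$ lie in the maximal cubes forming $E^{[I-m+1]}$. By \eqref{carl},
$$\sum_j|F_{j,m}|\lesssim\lambda^{-b}\Lambda_mN^{1-\beta}\frac{|E|}{2^m\eta_N}\approx\Big(\frac{(m+1)^{2\beta}}{2^mC_1}\Big)^{1/d'}\tau N|E|.$$
Fix $C_1$ so large that the sum over $m\ge1$ is at most $\tau N|E|/100$. Chebyshev's inequality then produces $E^\circ$. Finally,
$$\tau N|E|\lesssim\sum_j|F_{j,0}|\lesssim\lambda^{-b}\Lambda_0N^{1-\beta}c_N(f_N)\approx\tau N\eta_Nc_N(f_N).$$
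Letting $E$ increase to $H_N$ proves the first assertion.
\end{proof}

We next describe the sets that come close to attaining this bound. Let $A\ge A_0/(\lambda\tau)$, where $A_0$ is a large constant, and set
$$L_N=\kappa\beta\log N,\qquad J_N=\lceil L_N+C_2\log A\rceil,$$
$$m_{N,i}=\min\{i,L_N-i\},\qquad\sigma_{N,i}=2^{(i-m_{N,i}/2)/(\kappa\beta)}.$$
The constant $C_2$ is large, and $C_3$ below is much larger. In expressions $A^C$, the exponent $C$ is independent of $C_2$ and $C_3$. Note that $L_N-C\log A\le I_N\le L_N$.

\begin{lemma}\label{struct}
Let $N\ge A^{C_3}$, and let $E\subset H_N$ be a finite union of dyadic cubes with $|E|\ge B_N/A$. There is $E'\subset E$, with $|E'|\ge|E|/2$, such that for $x\in E'$,
\begin{align}
s_{J_N}(x)-s_{I_N}(x)&\ge N/A,\label{long}\\
s_{i+1}(x)-s_i(x)&\le\sigma_{N,i}\quad\text{whenever }m_{N,i}\ge C_2\log A.\label{short}
\end{align}
\end{lemma}

\begin{proof}
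We omit the index $N$ from $I,J,L,m_i,\sigma_i$, and use only the hits at points of $E^\circ$ given by Lemma \ref{oneN}. Let $F\subset E^\circ$. Suppose that for each $j$ and $Y$, Lemma \ref{single} applies with $\Xi\le\epsilon N^{-\beta d'}$ to the part of $F\cap Y$ where $j$ is such a hit. Summing in $j$ and $Y$ gives
\begin{equation}\label{gain}
|F|\lesssim\tau^{-1}\epsilon B_N\le A^2\epsilon|E|.
\end{equation}
Below we use the identity $\kappa/d+1/d'=d'$. The lower bounds on $\lambda$ required in Lemma \ref{single} hold because $C_2$ and $C_3$ are large.

Where \eqref{long} fails, the hits satisfy $j\ge s_J(x)+\tau N/8$. So Lemma \ref{single}(b) applies with $\eta=2^{d-J}$ and $n=\lceil\tau N/8\rceil$. This gives \eqref{gain} with $\epsilon=A^{C-C_2/d}$.

Where \eqref{short} fails for a given $i$, we use Lemma \ref{single}(c). The cubes $Z$ are those maximal cubes of $E^{[i+1]}$ that meet the set in question. Since $i+1\le I$, we may take
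$$\eta_1=2^{d-i},\quad n_1=\lceil\sigma_i\rceil,\qquad\eta_2=2^{i+1+d-I},\quad n_2=\lceil\tau N/4\rceil.$$
As $\kappa>2$,
$$(2^{-i}+\sigma_i^{-\beta})(1+2^{i-L}N^\beta)\lesssim2^{\frac{m_i}{2\kappa}}\big(2^{-\frac i\kappa}+2^{-(L-i)(1-\frac1\kappa)}\big)\lesssim2^{-\frac{m_i}{2\kappa}}.$$
Therefore $\Lambda^*\le A^CN^{-\beta d'}\big(\alpha^{1/d}+\alpha^{-1}2^{-m_i/(2\kappa d')}\big)$. With $\alpha=2^{-m_i/(4\kappa d')}$ we obtain \eqref{gain} for $\epsilon=A^C2^{-cm_i}$, where $c=c(d)>0$. If $C_2$ is large, all these exceptional sets together have measure at most $0.4|E|$.
\end{proof}

Properties \eqref{long} and \eqref{short} prevent such sets, for well separated values of $N$, from overlapping much.

\begin{lemma}\label{pack}
Let $\mathcal N$ be a set of indices $N\ge A^{C_3}$ whose successive ratios are at least $A^{C_3}$. If $E_N\subset H_N$ are finite unions of dyadic cubes, then
$$\sum_{N\in\mathcal N}|E_N|\le8\Big|\bigcup_{N\in\mathcal N}E_N\Big|+A^{-1}\sum_{N\in\mathcal N}B_N.$$
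\end{lemma}

\begin{proof}
We may assume $|E_N|\ge B_N/A$ for all $N$, and prove the estimate without its last term. Let $E_N'$ be given by Lemma \ref{struct}, and write $s_i^N$ for the scales attached to $E_N$. Choose $s_*$ so that all $E_N$ are unions of dyadic cubes of side $2^{s_*}$.

We define decreasing sets $G_N^s$ for $s\ge s_*$, starting from $G^{s_*}_N=E_N'$. To pass from $s$ to $s+1$, first examine each dyadic cube $Q$ of side $2^s$. If some $N$ satisfies $|G_N^s\cap Q|>2|G^s_{N'}\cap Q|$ for all $N'\ne N$, remove $Q$ from $G_N^s$. After that, remove from each $G^s_N$ the points with $s^N_{J_N}(x)=s$. Let $G_N$ be the set of all points removed from $E_N'$ by this second rule.

The quantity $\sum_{\ell(Q)=2^s}\max_N|G_N^s\cap Q|$ is initially at most $|\bigcup E_N|$. At each step it decreases by at least half of the measure removed by the first rule. Hence
$$\frac12\sum_N|E_N|\le2\Big|\bigcup_NE_N\Big|+\sum_N|G_N|,$$
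and it suffices to prove that $\sum_N|G_N|\le\frac14\sum_N|E_N|$.

Fix $N$. Consider the dyadic cubes $Q$ of side $2^s$ such that $|G_N\cap Q|>0$ and $s^N_{I_N}<s\le s^N_{J_N}$ on $E_N\cap Q$. By \eqref{long}, almost every point of $G_N$ lies in at least $N/A$ of them. For each such $Q$ we have $G_N\cap Q\subset G_N^s$, and the first rule did not remove this set. So there is $N'\ne N$ with
\begin{equation}\label{block}
|G_N\cap Q|\le2|G_{N'}^s\cap Q|.
\end{equation}
Let $i$ be the index with $s^{N'}_i<s\le s_{i+1}^{N'}$ on $E_{N'}\cap Q$. Then $0\le i<J_{N'}$, $Q\subset E_{N'}^{[i+1]}$, and $E_{N'}$ has density at most $2^{-i}$ in $Q$. There are three kinds of cubes.

(1) $i\ge J_N+\log A$. By \eqref{block}, $G_N$ has density at most $2^{1-J_N}/A$ in $Q$, and $Q\subset E_N^{[J_N]}$. Passing to maximal cubes, we see that these cubes cover a part of $G_N$ of measure at most $2|E_N|/A$.

(2) $N'<N$ or $i\le L_N/2$. Then $Q\subset E_{N'}^{[J_{N'}]}$ with $N'<N$, or $Q\subset E_{N'}^{[\lfloor L_N/2\rfloor+1]}$. Since $E_N$ has density at most $2^{-I_N}$ in $Q$, these cubes cover a part of $G_N$ of measure at most
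$$A^{C+C_2}\Big(\sum_{N'<N}\frac{N'}N|E_{N'}|+\frac1N\sum_{N'}|E_{N'}|\Big).$$

(3) $N'>N$ and $L_N/2<i<J_N+\log A$. Here $m_{N',i}\ge C_2\log A$, so \eqref{short} applies to $E'_{N'}$. Almost every point of $G_N$ not covered in (1) or (2) lies in at least $N/A$ cubes of this kind. By \eqref{block} and \eqref{short}, the measure of these points is at most
$$\frac{2A}N\sum_{N'>N}\sum_{0\le i<J_N+\log A}\sigma_{N',i}|E_{N'}|\le A^{C+C_2}\sum_{N'>N}\min\{N,N'/N\}^{-1/2}|E_{N'}|.$$

Summing in $N\in\mathcal N$, we get $\sum_N|G_N|\le(2/A+A^{C+C_2-C_3/2})\sum_N|E_N|$, which is enough.
\end{proof}

\begin{lemma}\label{key}
If $q>\max\{p_d,\beta+d'\}$, then
$$\Big\|\sup_{h\in\Z}\sum_N\frac1N\sum_{h\le j<h+3N}|V_{j,N}f_N|\Big\|_q^q\lesssim\sum_NB_N.$$
\end{lemma}

\begin{proof}
Choose $b$ with $bd'<q$, and put $B=\sum_NB_N$. For $\mathcal N$ as in Lemma \ref{pack}, let $X=\{\sum_{N\in\mathcal N}\chi_{H_N}\ge9\}$. This set has finite measure. Approximating the open sets $X\cap H_N$ from inside gives $9|X|\le8|X|+A^{-1}\sum_{N\in\mathcal N}B_N$. The indices $N\ge A^{C_3}$ split into $O(\log A)$ such families, and there are $O(\log A)$ other indices. Thus
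$$\Big|\Big\{\sum_N\chi_{H_N}>C\log A\Big\}\Big|\le B/A\qquad\text{for all }A\ge A_0/(\lambda\tau).$$
Together with Lemma \ref{oneN}, this yields
$$\Big\|\sum_N\chi_{H_N(\lambda,\tau)}\Big\|_q^q\lesssim\log^q\Big(\frac2{\lambda\tau}\Big)\lambda^{-bd'}\tau^{-\beta-d'}B.$$
Since $|V_{j,N}f_N|\lesssim1$, the function in the statement is $\lesssim\sum_{\lambda,\tau}\lambda\tau\sum_N\chi_{H_N(\lambda,\tau)}$, where $\lambda,\tau\in\{1,\frac12,\frac14,\dots\}$. The $L^q$ norms are summable because $q>\max\{bd',\beta+d'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
The transpose of $T$ has the same form, with $(-1)^k\Omega(-\theta)$ in place of $\Omega$. So we may assume $p>2$ and $f\in C_0^\infty$. Write
$$W_j=W_jP_{j-1}+\sum_NS_{j,N}W_j\widetilde S_{j,N}.$$
The corresponding series for $Tf$ converges pointwise, so it suffices to bound its partial sums. The sum $\sum_j[a,W_jP_{j-1}]^k$ is covered by Lemma \ref{smooth}. Expand the other commutators by \eqref{leib}. Lemma \ref{smooth} for $l\ge1$, and Littlewood--Paley theory for $l=0$, give
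$$\Big\|\Big(\sum_j\big|2^{-jl}[a,S_{j,N}]^lf\big|^2\Big)^{1/2}\Big\|_r\lesssim N2^{-Nl}\|f\|_r,\qquad1<r<\infty,$$
and the same holds for $\widetilde S_{j,N}$. Also $2^{j(k-l)}|[a,W_j]^lf|\lesssim M_\Omega f$. By duality, the terms with $l_1+l_3\ge1$ contribute operators of norm $O(N^22^{-N})$, which is summable in $N$.

We are left with a finite sum $V=\sum_{j,N}V_{j,N}$. Put $\mathcal M=MM_\Omega M$ and
$$\mathcal Vf=\sup_{h\in\Z}\sum_N\sum_{h\le j<h+3N}|V_{j,N}f|.$$
Let $Q$ be a cube containing $x$, with $2^h\le\ell(Q)<2^{h+1}$. We estimate the mean oscillation of $Vf$ on $Q$.

For the terms with $j<h$, the part $f\chi_{20Q}$ contributes $O((M|f|^2)^{1/2}(x))$ by Lemma \ref{energy}. The decay of the kernels of $S_{j,N}$ and $\widetilde S_{j,N}$ gives $|V_{j,N}(f\chi_{(20Q)^c})|\lesssim2^{j-N-h}\mathcal Mf$ on $Q$, which is summable. For $j\ge h+3N$ we have $|\nabla V_{j,N}f|\lesssim2^{2N-j}\mathcal Mf(x)$ on $Q$, so these terms have total oscillation $O(\mathcal Mf(x))$. The other terms are dominated by $\mathcal Vf$. Hence the sharp maximal function satisfies
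$$(Vf)^\#\lesssim(M|f|^2)^{1/2}+M\mathcal Mf+M\mathcal Vf.$$
By the Fefferman--Stein inequality, it remains to prove $\|\mathcal Vf\|_p\lesssim\|f\|_p$.

\emph{Case (ii).} By interpolation with (i), we may take $p=\kappa\beta$. Then $p>\max\{p_d,\beta+d'\}$, so there are $q_0<p<q_1$ admissible in Lemma \ref{key}. Write $f=\sum_i2^if^{(i)}$, where $f^{(i)}=2^{-i}f\chi_{\{2^{i-1}<|f|\le2^i\}}$. Let $F_n$ be the function estimated in Lemma \ref{key} for the choice $f_N=f^{(n-\log N)}$, and let $\mathcal B_n$ be the corresponding sum $\sum_NB_N$. The lemma extends to infinitely many $N$ by monotone convergence. We have $\mathcal Vf\le\sum_{n\in\Z}2^nF_n$, and Lemma \ref{energy} gives
$$\sum_n2^{np}\mathcal B_n=\sum_i2^{ip}\sum_Nc_N(f^{(i)})\lesssim\sum_i2^{ip}\|f^{(i)}\|_2^2\lesssim\|f\|_p^p.$$
A sum of distinct powers of $2$ is comparable to its largest term. So for dyadic $y>0$,
$$\Big\|\sum_n2^nF_n\chi_{\{y<F_n\le2y\}}\Big\|_p^p\lesssim y^p\sum_n2^{np}|\{F_n>y\}|\lesssim\min\{y^{p-q_0},y^{p-q_1}\}\|f\|_p^p.$$
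Taking $p$-th roots and summing in $y$ proves (ii).

\emph{Case (iii).} Here $p<p_d$. Let $\mathcal V_Nf=\sup_h\sum_{h\le j<h+3N}|V_{j,N}f|$. By Lemma \ref{energy},
$$\|\mathcal V_Nf\|_2^2\le3N\sum_j\|V_{j,N}f\|_2^2\lesssim N^{2-2\beta}\|f\|_2^2.$$
Every $q>p_d$ is admissible in Lemma \ref{key}, since $p_d\ge\kappa\beta>\beta+d'$. That lemma gives $\|\mathcal V_Nf\|_q^q\lesssim N^{q-\kappa\beta}|F|$ whenever $|f|\le\chi_F$. By Marcinkiewicz interpolation,
$$\|\mathcal V_Nf\|_p^p\lesssim N^{p-\beta\left(2+\frac{p-2}{(d-1)(q-2)}\right)}\|f\|_p^p.$$
Since $(d-1)(p_d-2)=\nu$, the exponent is negative when $p<2\beta\frac{\nu-1}{\nu-\beta}$ and $q$ is close to $p_d$. Summing in $N$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

For $T_\Omega$, the two necessary conditions are due to \cite{ghr,hon} when $d=2$ and to \cite{cfhr3} when $d=3$. We give a proof for all $d$ and $k$. Suppose that $T_{\Omega,a;k}$ is bounded on $L^p(\R^d)$ for all linear $a$ and all $\Omega\in GS_\beta(S^{d-1})$ satisfying \eqref{mom}. For $a(x)=x_h$ the operator is $T_{\Omega\theta_h^k}$, and the closed graph theorem bounds its norm by $C\|\Omega\|_{GS_\beta}$.

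Any $\Omega_0\in GS_\beta(S^{d-1})$ of mean zero can be written as $\sum_{h=1}^d\Omega_h\theta_h^k$ with $|\Omega_h|\lesssim|\Omega_0|$. Subtract from each $\Omega_h$ the homogeneous polynomial of degree $k$ with the same moments of order $k$. This changes $\Omega_0$ by a polynomial of mean zero with coefficients $O(\|\Omega_0\|_1)$. It follows that
\begin{equation}\label{unif}
\|T_{\Omega_0}\|_{L^r\to L^r}\lesssim\|\Omega_0\|_{GS_\beta},\qquad r\in\{p,p'\}.
\end{equation}
We may assume $p\ge2$.

\begin{lemma}\label{torus}
Assume \eqref{unif}. Let $m$ be large, and let $v_1,\dots,v_m\in\Z^d$ have length at most $m^d$, any $d$ of them being linearly independent. Let $A_i$ be the Fourier projection on $\mathbb T^d$ onto the frequencies orthogonal to $v_i$. If $|\epsilon_i|\le1$ and $f$ has frequencies in $0<|\xi|\le m^2$, then
$$\Big\|\sum_i\epsilon_iA_if\Big\|_r\lesssim m^{1-1/\beta}\log^\beta m\,\|f\|_r,\qquad r\in\{p,p'\}.$$
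\end{lemma}

\begin{proof}
Let $\omega_{i,\varrho}$ be the uniform probability density on the two caps of radius $\varrho$ about $\pm v_i/|v_i|$. Put $\varrho_0=2^{-m^{1/\beta}}$, $\varrho_1=m^{-20d^2}$ and
$$\Omega_0=\frac1m\sum_i\epsilon_i(\omega_{i,\varrho_0}-\omega_{i,\varrho_1}).$$
Any $d$ of the unit vectors $v_i/|v_i|$ have determinant at least $m^{-d^2}$ in modulus. So for each unit $\zeta$, all but $d-1$ indices satisfy $|v_i\cdot\zeta|\gtrsim m^{-d^2}|v_i|$. These indices contribute $O(\log^\beta m)$ to the integral defining $\|\Omega_0\|_{GS_\beta}$. The others contribute $O(m^{-1}\log^\beta(1/\varrho_0))=O(1)$.

Since $\Omega_0$ is even, the multiplier of $T_{\Omega_0}$ is $\sigma(\xi)=\int\Omega_0(\theta)\ln(|\xi|/|\theta\cdot\xi|)d\theta$. It is continuous away from $0$. Let $\xi\in\Z^d$, $0<|\xi|\le m^2$. The integral of this logarithm against $\omega_{i,\varrho}$ is $\ln(1/\varrho)+c_d+O(\varrho)$ if $v_i\cdot\xi=0$. Otherwise it is independent of $\varrho$ up to $O(m^{d+2}\varrho)$. Thus
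$$\sigma(\xi)=\frac{\ln(\varrho_1/\varrho_0)}m\sum_{i:\,v_i\cdot\xi=0}\epsilon_i+O(m^{-10d}).$$
By de Leeuw's theorem \cite{dl}, the restriction to $\Z^d$ of a continuous $L^r(\R^d)$ multiplier is an $L^r(\mathbb T^d)$ multiplier of no greater norm. Apply this to $\sigma(\xi)(1-\phi(2\xi))$. The error term is harmless, as only $O(m^{2d})$ frequencies occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
First take $v_n=(1,n,\dots,n^{d-1})$ and $\xi_n=(n,-1,0,\dots,0)$ for $1\le n\le m$. Then $v_n\cdot\xi_h=0$ exactly when $n=h$. By Khintchine's inequality there are signs such that $f=\sum_n\epsilon_ne^{2\pi{\rm i}\xi_n\cdot x}$ satisfies $\|f\|_p\lesssim m^{1/2}$. The function $\sum_n\epsilon_nA_nf$ is a modulated Dirichlet kernel, of norm $\approx m^{1-1/p}$. Lemma \ref{torus} forces $1/p\ge1/\beta-1/2$.

Next let $m$ be prime. We use lattice vectors in general position, following \cite{bhpt}. By the pigeonhole principle, each $(1,i,\dots,i^{d-1})$ has a nonzero multiple modulo $m$ with a representative $v_i\in\Z^d$ of length $O(m^{1/d'})$. Any $d$ of these vectors are independent, since they are so modulo $m$. Let $R=\lceil m^{\kappa/d}\rceil$,
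$$f(x)=R^{-d}\Big|\sum_{\xi\in\{1,\dots,R\}^d}e^{2\pi{\rm i}\xi\cdot x}\Big|^2,\qquad g_i=A_if.$$
Then $\|f\|_{p'}\le R^{d/p}$, $g_i\ge0$ and $\int g_i=1$. Both $n_i=\|g_i\|_\infty$ and $\|g_i\|_2^2$ are comparable to the number of points of $\Z^d\cap v_i^\perp$ in $[-R,R]^d$. The form $\xi\cdot v_i$ takes $O(R|v_i|)$ values on $\{1,\dots,R\}^d$, so $n_i\gtrsim R^{d-1}/|v_i|\gtrsim m$. Also $n_i\le R^d$.

Keep $m'\gtrsim m/\log m$ indices for which $n_i$ is comparable to one number $n$, and put $G=(\sum g_i^2)^{1/2}$. Then $\|G\|_2^2\approx m'n$. The frequencies of $g_i^2$ lie in $v_i^\perp$, and a nonzero frequency lies in at most $d-1$ of these hyperplanes. Hence
$$\|G\|_4^4\le\|G\|_2^4+(d-1)\sum\|g_i\|_4^4\lesssim m'n^3.$$
By H\"older's inequality, $\|G\|_1\ge\|G\|_2^3/\|G\|_4^2\gtrsim m'$. Khintchine's inequality now gives signs with $\|\sum\epsilon_iA_i(f-1)\|_1\gtrsim m'$. Lemma \ref{torus}, with $r=p'$, yields
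$$m/\log m\lesssim m^{1-1/\beta+\kappa/p}\log^\beta m.$$
Letting $m\to\infty$, we obtain $p\le\kappa\beta$.
\end{proof}

\begin{remark}
The gap for $d\ge4$ and $1<\beta<\beta_d$ comes only from the condition $b>d-1$ in Theorem \ref{proj}. If that theorem held for all $b>2$, then Section 4 would show that the necessary conditions of Theorem \ref{sharp} are sufficient, up to endpoints, for all $d$ and $\beta$. We have not been able to decide this.
\end{remark}

\end{document}
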